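\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Aa}{\mathcal{A}_{\alpha}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Harmonic functions on convex sets]{Harmonic functions on convex sets for $x$-dependent stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study functions harmonic for $x$-dependent stable processes, including the rectilinear ones, with exterior data depending on the distance to the domain. For balls we find an exact formula, which does not involve the coefficients. For every bounded convex set we prove two-sided estimates with constants independent of the set. The explicit estimate obtained for balls by Kulczycki and Ryznar always remains valid as an upper bound, and we show that the matching lower bound is equivalent to a Dini-type condition on the boundary. In every nonconvex $C^2$ domain the estimate fails for some continuous coefficients.
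\end{abstract}

\maketitle

\section{Introduction}
Fix $\alpha\in(0,2)$ and $d\ge2$. Let $Z$ be a process in $\Rd$ whose coordinates are independent standard symmetric $\alpha$-stable processes, and consider
\begin{equation}\label{SDE}
dX_t=A(X_{t-})\,dZ_t,\qquad X_0=x,
\end{equation}
where the matrix $A$ is continuous, has entries bounded by $\eta_1$, and satisfies $\det A\ge\eta_2>0$. Bass and Chen \cite{BC2006} proved that \eqref{SDE} has a unique weak solution and that it is strong Markov. This is the \emph{$x$-dependent rectilinear stable process}.

We work in a larger class. Let $S$ be the unit sphere, $\Aa=\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$, and
\[
\calL_\theta v(x)=\frac{\Aa}{2}\int_\R\frac{v(x+w\theta)+v(x-w\theta)-2v(x)}{|w|^{1+\alpha}}\,dw,
\qquad \calL v(x)=\int_S\calL_\theta v(x)\,\mu_x(d\theta).
\]
Here $x\mapsto\mu_x$ is a Borel family of measures on $S$ such that
\begin{equation}\label{elliptic}
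\mu_x(S)\le\Lambda,\qquad \int_S|n\cdot\theta|^\alpha\,\mu_x(d\theta)\ge\lambda>0\quad\text{for all $n\in S$, $x\in\Rd$.}
\end{equation}
By $\calM(\lambda,\Lambda)$ we denote the class of c\`adl\`ag strong Markov processes $(X,\Pp^x)$ which solve the martingale problem on $C_b^2(\Rd)$ for some such $\calL$. No continuity in $x$ is assumed. By \cite[Proposition 4.1]{BC2006}, the solution of \eqref{SDE} belongs to this class, with $\lambda,\Lambda$ depending only on $\alpha,d,\eta_1,\eta_2$. Its measure $\mu_x$ gives mass $|a_i(x)|^\alpha$ to the direction of the $i$th column $a_i(x)$ of $A(x)$.

For a bounded open set $D$ let $\tau_D$ be the first exit time, $\delta_D(x)=\dist(x,D^c)$, and $R=\max\delta_D$. The function harmonic in $D$ with exterior data $g$ is
\[
u(x)=\Ee^x g(X_{\tau_D}),\qquad x\in D.
\]
If $g=\tilde g(\dist(\cdot,D))$ and $\dist(X_{\tau_D},D)$ has a density $f_D^x$ under $\Pp^x$, then $u(x)=\int_0^\infty f_D^x(t)\tilde g(t)\,dt$. Put
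\[
\varphi_D^x(t)=\frac{\delta_D(x)^{\alpha/2}R^{\alpha/2}}{t^{\alpha/2}(t+R)^{\alpha/2}(t+\delta_D(x))},\qquad t>0.
\]
Kulczycki and Ryznar \cite[Theorem 1.1]{KR2026} proved that, if $X$ solves \eqref{SDE} and $D$ is a ball, then $f_D^x$ exists and
\begin{equation}\label{KR}
C_1\varphi_D^x(t)\le f_D^x(t)\le C_2\varphi_D^x(t),
\end{equation}
with constants depending on $\alpha,d,\eta_1,\eta_2$. Our first result replaces \eqref{KR} by an identity.

\begin{theorem}\label{thm_ball}
Let $X\in\calM(\lambda,\Lambda)$ and $D=B(0,r)$. Let $g(y)=g_0(|y|)+y\cdot g_1(|y|)$ be bounded on $D^c$, where $g_0$ is a real and $g_1$ an $\Rd$-valued Borel function. Then for $x\in D$
\begin{equation}\label{exact}
u(x)=\frac{2\sin(\pi\alpha/2)}{\pi}\int_r^\infty\left(\frac{r^2-|x|^2}{\sigma^2-r^2}\right)^{\alpha/2}
\frac{\sigma\,\big(g_0(\sigma)+x\cdot g_1(\sigma)\big)}{\sigma^2-|x|^2}\,d\sigma.
\end{equation}
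This remains true without the Markov property and with \eqref{elliptic} weakened to $\lambda\le\mu_x(S)\le\Lambda$.
\end{theorem}

\begin{remark}
By \eqref{exact}, with $\sigma=r+t$,
\[
\frac{f_D^x(t)}{\varphi_D^x(t)}=\frac{2\sin(\pi\alpha/2)}{\pi}\left(\frac{(r+|x|)\sigma}{r(\sigma+r)}\right)^{\alpha/2}\frac{\sigma}{\sigma+|x|}.
\]
So the best constants in \eqref{KR} are $C_1=\sin(\pi\alpha/2)/\pi$ and $C_2=2^{1+\alpha/2}C_1$, for every $A$ and $d$.
\end{remark}

The possibility of treating other domains is raised in \cite{KR2026}. Our main theorem covers all bounded convex sets, with no regularity of the boundary. Put $m_D(x,t)=\Ee^x\tau_{D\cap B(x,t)}$.

\begin{theorem}\label{thm_convex}
Let $X\in\calM(\lambda,\Lambda)$, let $D$ be a bounded convex open set and $x\in D$. Then $\dist(X_{\tau_D},D)$ has a density $f_D^x$ such that
\begin{equation}\label{twosided}
f_D^x(t)\approx
\begin{cases}
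\delta_D(x)^{\alpha/2-1}\,t^{-\alpha/2},& 0<t\le\delta_D(x),\\
t^{-1-\alpha}\,m_D(x,t),& t\ge\delta_D(x).
\end{cases}
\end{equation}
The upper bound in \eqref{KR} holds for all $t>0$, and the lower bound holds for $t\le\delta_D(x)$. All constants depend only on $\alpha,d,\lambda,\Lambda$.
\end{theorem}

It remains to decide when the lower bound in \eqref{KR} holds for all $t$. For $Q\in\partial D$ and a supporting hyperplane $H$ at $Q$, put
\[
\beta_{Q,H}(r)=\frac1r\max\{\dist(y,D):\ y\in H,\ |y-Q|\le r\}.
\]
Let $\Psi(b)=\int_0^1(b\wedge\sigma)\sigma^{\alpha-2}\,d\sigma$. On $(0,1]$ this function is comparable to $b^\alpha$ if $\alpha<1$, to $b\log(e/b)$ if $\alpha=1$, and to $b$ if $\alpha>1$.

\begin{theorem}\label{thm_dini}
For a bounded convex open set $D$ the following are equivalent.
\begin{itemize}
\item[(a)] For all $\lambda,\Lambda$ there are $C_1,C_2>0$ such that \eqref{KR} holds for all $X\in\calM(\lambda,\Lambda)$, $x\in D$ and $t>0$.
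\item[(b)] There is $C_1>0$ such that the lower bound in \eqref{KR} holds for all $x\in D$, $t>0$ and all solutions of \eqref{SDE} with constant $A\in SO(d)$.
\item[(c)] $\displaystyle\sup_{Q,H}\int_0^1\Psi(\beta_{Q,H}(r))\,\frac{dr}{r}<\infty$.
\end{itemize}
\end{theorem}

Every bounded convex $C^{1,\eps}$ domain satisfies (c). For $\alpha<1$ the classical $C^{1,\mathrm{Dini}}$ condition is not enough, as shown by a boundary containing the graph $y_d=|y'|\log^{-1/\alpha}(1/|y'|)$ near $0$. Convexity cannot be dropped either.

\begin{theorem}\label{thm_nonconvex}
Let $D$ be a bounded connected $C^2$ open set which is not convex. There are a continuous $A:\Rd\to SO(d)$ and $t_0>0$ such that the solution of \eqref{SDE} satisfies, for every $x\in D$,
\[
\liminf_{\eps\to0^+}\eps^{-1/2}\,\Pp^x\big(t_0-\eps\le\dist(X_{\tau_D},D)\le t_0\big)>0.
\]
Thus, among bounded connected $C^2$ open sets, \eqref{KR} holds for all $A$ exactly for the convex ones.
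\end{theorem}

\begin{remark}
For arbitrary data no two-sided bound can be independent of $A$. Let $D=B(0,1)$ and let $g$ be the indicator of $B(y_0,1)$, where $y_0=(10,10,0,\dots,0)$. If $A=I$, then $u=0$ in $D$, since no line parallel to an axis meets both balls. If $A$ is a rotation with first column $y_0/|y_0|$, then $u(0)>0$.
\end{remark}

For the isotropic process, \eqref{exact} follows from the classical Poisson kernel of the ball \cite{BGR1961}, and Poisson kernel estimates are known in $C^{1,1}$ and Lipschitz domains \cite{CS1998,J2002}. For solutions of \eqref{SDE} the Harnack inequality fails \cite{BC2010}, so those methods do not apply. Dirichlet heat kernel estimates for $A=I$ were obtained in \cite{CHZ2025}. We prove Theorem \ref{thm_ball} by restricting functions to lines. Ryznar \cite{R2025} used this idea for the mean exit time, and it is applied to barriers in \cite{KR2026}; see also \cite{DGV2023} for a representation along lines in the isotropic case.

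Barriers made of powers of a regularized distance are standard in smooth domains \cite{RS2016,Gr2024}. The function $\Psi$ appears, in an equivalent form, in the work of Grube \cite{Gr2024}. He proved the Hopf lemma for translation invariant stable operators under an interior Dini condition involving $\Psi$. Grube and Ros-Oton \cite{GR2026} treat more general operators of order $\alpha$ under a Dini-type condition. In Theorem \ref{thm_dini} the new points are the density estimate, the variable coefficients and the necessity of (c). For second order equations in convex domains, the necessity of the Dini condition for the Hopf lemma is due to Apushkinskaya and Nazarov \cite{AN2016}.

The main difficulty is in Theorem \ref{thm_convex}. On a general convex set the errors produced by the usual barriers are not summable over scales. We use the fact that a convex function is much flatter on some definite portion of every ball. The process visits these portions often enough to make the errors summable in expectation.

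Section 2 contains basic tools. In Section 3 we prove the four theorems, postponing two propositions to Sections 4 and 5. The regularized distance is constructed in the Appendix.

\section{Preliminaries}
Unless we say otherwise, constants $c,C>0$, including those implied by $\approx$, depend only on $\alpha,d,\lambda,\Lambda$ and may change from line to line. We write $y=(y',y_d)$, and $s_+^q=s^q1_{\{s>0\}}$ for every real $q$. Put
\[
p=\alpha/2-1,\qquad \gamma=\min(\alpha,2-\alpha)/4 .
\]
Then $-1<p-\gamma<p+\gamma<0$ and $2\gamma<\alpha$. The class $\calM(\lambda,\Lambda)$ is invariant under isometries, and under dilations combined with a linear time change. The jumping measure and the Green operator are
\[
\nu(y,W)=\Aa\int_S\int_\R1_W(y+w\theta)\frac{dw}{|w|^{1+\alpha}}\,\mu_y(d\theta),\qquad
G_U[v](x)=\Ee^x\int_0^{\tau_U}v(X_s)\,ds.
\]

Let $\Delta^{\alpha/2}$ be the one-dimensional operator $\calL_1$. We use the following known facts. If $F$ is bounded and, for $|s|<b$,
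\begin{equation}\label{poisson}
F(s)=\frac{\sin(\pi\alpha/2)}{\pi}\int_{|\xi|>b}\left(\frac{b^2-s^2}{\xi^2-b^2}\right)^{\alpha/2}\frac{F(\xi)}{|\xi-s|}\,d\xi,
\end{equation}
then $\Delta^{\alpha/2}F=0$ on $(-b,b)$; the kernel is the exit density from $(-b,b)$ \cite{BGR1961}. For $s>0$ and $p\le q\le\alpha/2$,
\begin{equation}\label{powers}
\Delta^{\alpha/2}s_+^q=-c_qs^{q-\alpha},
\end{equation}
where $c_p=c_{\alpha/2}=0$ and $c_q>0$ in between \cite[Section 5]{BBC2003}. Finally, for $s,t>0$,
\begin{equation}\label{Ft}
F_t(s):=\frac{s_+^{\alpha/2}}{t+|s|}\quad\text{satisfies}\quad
\Delta^{\alpha/2}F_t(s)=-\Gamma(1+\alpha)\frac{t^{\alpha/2}}{(t+s)^{1+\alpha}}.
\end{equation}
Indeed, $F_1(s)=|1+s|^{\alpha-1}v(1/(1+s))$ is a Kelvin transform of $v(\xi)=(\xi(1-\xi))_+^{\alpha/2}$. We have $\Delta^{\alpha/2}v=-\Gamma(1+\alpha)$ on $(0,1)$ by \cite{G1961}, so \eqref{Ft} follows from the transformation rule \cite{BZ2006} and scaling.

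The next lemma uses only the martingale problem and $\lambda\le\mu_x(S)\le\Lambda$.

\begin{lemma}\label{dynkin}
Let $U$ be bounded and open, and $x\in U$.
\begin{itemize}
\item[(i)] $\Ee^x\tau_{B(x,r)}\approx r^\alpha$.
\item[(ii)] $\Pp^x(X_{\tau_U}\in W)=G_U[\nu(\cdot,W)](x)$ for Borel $W\subset\Rd\setminus\overline U$.
\item[(iii)] Let $v$ be Borel and $C^2$ near $\overline U$, with $\sup_{y\in U}\int_{|z-y|>\eps}|v(z)|\,\nu(y,dz)<\infty$ for all $\eps>0$. Then $\Ee^xv(X_{\tau_U})=v(x)+G_U[\calL v](x)$.
\item[(iv)] If $U\subset B(x,r)$, then $\Ee^x\big[|X_{\tau_U}-x|^{\alpha/2};\,|X_{\tau_U}-x|\ge r\big]\le Cr^{-\alpha/2}\Ee^x\tau_U$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a smooth $0\le\chi\le1$ which is $0$ on $B(0,1/2)$ and $1$ off $B(0,1)$, and let $v_r=\chi((\cdot-x)/r)$. Then $|\calL v_r|\le Cr^{-\alpha}$ everywhere, and $\calL v_r\ge cr^{-\alpha}$ on $B(x,r/4)$. Optional stopping gives (i), and then (iii) for $v\in C_b^2(\Rd)$. Testing with $v\in C_c^2(\Rd\setminus\overline U)$ gives (ii). A general $v$ in (iii) is the sum of a $C_c^2$ function and a function vanishing near $\overline U$, and (ii) applies to the latter. For (iv) use $v=|\cdot-x|^{\alpha/2}v_r$, which satisfies $|\calL v|\le Cr^{-\alpha/2}$ on $B(x,r)$.
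\end{proof}

\begin{lemma}\label{hitting}
Let $x,z\in\Rd$ and $r>0$. The process started at $x$ hits $\overline B(z,r/4)$ before leaving the open $r$-neighbourhood of the segment $[x,z]$ with probability at least $c^{1+|x-z|/r}$.
\end{lemma}
\begin{proof}
Let $v(y)=(1-|y|^2)_+^k$ with $k\ge3$. Let $1/4<|y|<1$ and $a=1-|y|^2$. By convexity of $s_+^k$,
\[
v(y+w\theta)+v(y-w\theta)-2v(y)\ge2(a-w^2)_+^k-2a^k\ge-2a^k(1\wedge kw^2/a).
\]
By \eqref{elliptic} there is $c_1\in(0,1)$ such that $\mu_y\{\theta:|y\cdot\theta|\ge c_1\}\ge\lambda/2$. For these $\theta$ and $c_1a/2\le|w|\le c_1a$, the left-hand side is at least $a^k((1+c_1^2/2)^k-2)$. Hence, for a large fixed $k$,
\[
\calL v(y)\ge a^{k-\alpha}\big[c((1+c_1^2/2)^k-2)-Ck\big]\ge0.
\]
By Lemma \ref{dynkin}, from any point of $\overline B(0,1/2)$ the process hits $\overline B(0,1/4)$ before leaving $B(0,1)$ with probability at least $(3/4)^k$. Rescale, and apply the strong Markov property along points of $[x,z]$ spaced at most $r/4$ apart.
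\end{proof}

For a related estimate of the distance function of a convex set, see \cite[Lemma 3.2]{DR2023}.

\begin{lemma}\label{concave}
If $\psi:\R\to\R$ is concave, $\psi(0)=1$, $-1<q<0$ and $a>0$, then $\int_{|w|>1/4}\psi(w)_+^q|w|^{-1-a}\,dw\le C(q,a)$.
\end{lemma}
\begin{proof}
Consider $w>0$. If $\psi$ has no positive zero, then $\psi(w)\ge1$. Otherwise let $w_0$ be that zero; we may assume $w_0>1/4$. Then $\psi(w)\ge1-w/w_0$ on $[0,w_0]$ and $\psi\le0$ beyond $w_0$. So $\psi\ge1/2$ on $[0,w_0/2]$, and $(w_0/2,w_0)$ contributes at most $C(q,a)w_0^{-a}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm_ball}]
Let $v$ be the right-hand side of \eqref{exact} in $D$, and $v=g$ on $D^c$. This function is bounded and smooth in $D$. Fix $\theta\in S$ and a line $\{\tilde x+s\theta:s\in\R\}$ meeting $D$, with $\tilde x\perp\theta$. It meets $D$ for $|s|<b$, where $b^2=r^2-|\tilde x|^2$. Let $x=\tilde x+s\theta\in D$, $\xi>b$ and $\sigma^2=|\tilde x|^2+\xi^2$. Then
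\[
b^2-s^2=r^2-|x|^2,\qquad \xi^2-b^2=\sigma^2-r^2,\qquad \xi\,d\xi=\sigma\,d\sigma,
\]
and
\[
\frac{g(\tilde x+\xi\theta)}{\xi-s}+\frac{g(\tilde x-\xi\theta)}{\xi+s}
=\frac{2\xi\,\big(g_0(\sigma)+x\cdot g_1(\sigma)\big)}{\sigma^2-|x|^2}.
\]
So the restriction of $v$ to the line satisfies \eqref{poisson}. Therefore $\calL_\theta v=0$ in $D$ for every $\theta$, and $\calL v=0$ in $D$. With $\tau_k=\tau_{B(0,r-1/k)}$, Lemma \ref{dynkin} gives $v(x)=\Ee^xv(X_{\tau_k})$ for large $k$.

Take first $g=1_{\{r\le|y|\le r+\eps\}}$ and call the resulting function $v_\eps$. The kernel in \eqref{exact} has total mass $1$, so $v_\eps(y)\to1$ as $|y|\uparrow r$. Thus $\limsup_k\Pp^x(X_{\tau_k}\in D)\le v_\eps(x)$, and $v_\eps(x)\to0$ as $\eps\to0$. If $X_{\tau_k}\notin D$, then $\tau_k=\tau_D$. Letting $k\to\infty$ for general $g$ we get $v(x)=\Ee^xg(X_{\tau_D})$.
\end{proof}

Now let $D$ be bounded, open and convex. Write $\delta=\delta_D$ and $D_k=\{\delta>1/k\}$. For $n\in S$ put $\ell_n(y)=n\cdot y-\inf_{z\in D}n\cdot z$. The function $\sd=-\min_n\ell_n$ is convex and $1$-Lipschitz. It equals $-\delta$ on $D$ and $\dist(\cdot,D)$ on $D^c$. Put
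\[
I_D(x,t)=G_D[(t+\delta)^{-1-\alpha}](x),\qquad J_D(x,t)=G_D[(t+\delta)^{-\alpha}](x).
\]

\begin{lemma}\label{exitlaw}
For $x\in D$ we have $\tau_{D_k}=\tau_D$ for all large $k$, $\Pp^x$-a.s. The density $f_D^x$ exists and has a version satisfying $f_D^x(t)\approx I_D(x,t)$ for $t>0$. In particular, $\Pp^x(\sd(X_{\tau_D})>t)\approx J_D(x,t)$.
\end{lemma}
\begin{proof}
Fix $y\in D$ and $\theta\in S$. The convex function $w\mapsto\sd(y+w\theta)$, $w\ge0$, starts at $-\delta(y)$ and takes each value $t\ge0$ at exactly one point $w(t)$. By convexity and the Lipschitz bound,
\[
w(t)\ge t+\delta(y),\qquad 1\le w'(t)\le\frac{w(t)}{t+\delta(y)}\quad\text{a.e.}
\]
Hence $w(t)^{-1-\alpha}w'(t)\le(t+\delta(y))^{-1-\alpha}$. Choose $n$ with $\ell_n(y)=\delta(y)$. If $n\cdot\theta<0$, then $w(t)\le(t+\delta(y))/|n\cdot\theta|$, so
\[
w(t)^{-1-\alpha}w'(t)\ge|n\cdot\theta|^{1+\alpha}(t+\delta(y))^{-1-\alpha}.
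\]
By \eqref{elliptic} and H\"older's inequality, $\int|n\cdot\theta|^{1+\alpha}\mu_y(d\theta)\ge c$. Both $\theta$ and $-\theta$ contribute to $\nu$, so
\begin{equation}\label{jumps}
\nu(y,\{\sd\in W\})\approx\int_W(t+\delta(y))^{-1-\alpha}\,dt\quad\text{for Borel $W\subset[0,\infty)$.}
\end{equation}

Let $T=\lim_k\tau_{D_k}$. By \eqref{jumps} and Lemma \ref{dynkin}(ii), $\Ee^x\int_0^T\delta(X_s)^{-\alpha}ds\le C$. If $y=X_{\tau_{D_k}}\in D$, then the subsequent exit from $B(y,\delta(y)/2)$ occurs no later than $T$. By the strong Markov property and Lemma \ref{dynkin}(i),
\[
\Pp^x(X_{\tau_{D_k}}\in D)\le C\,\Ee^x\int_{\tau_{D_k}}^T\delta(X_s)^{-\alpha}\,ds\to0.
\]
This proves the first claim. Now let $k\to\infty$ in Lemma \ref{dynkin}(ii) for $U=D_k$, and use \eqref{jumps}.
\end{proof}

Let $0<\omega\le1/10$. We call $\Omega$ \emph{$\omega$-flat} if, in some orthonormal coordinates, $\Omega=\{y_d>\zeta(y')\}$ with $\zeta:\R^{d-1}\to\R$ convex and $\omega$-Lipschitz. In the Appendix we construct a concave $2$-Lipschitz function $\rho$ on $\Rd$, smooth in $\Omega=\{\rho>0\}$, such that
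\begin{equation}\label{rho}
\tfrac12\le\frac{\rho(y)}{y_d-\zeta(y')}\le2,\qquad \tfrac12\le|\nabla\rho(y)|\le2\qquad\text{for $y\in\Omega$.}
\end{equation}
Fix a smooth $0\le\chi_1\le1$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. Put $\chi_r=\chi_1(\cdot/r)$. The key estimate is the following.

\begin{proposition}\label{flat}
There are constants $\omega_0,C$ with the following property. Let $\Omega$ be $\omega$-flat with $\omega\le\omega_0$. Let $U$ be bounded and open with $\overline U\subset\Omega$, and let $y\in U$, $t>0$. Then
\begin{equation}\label{flat_up}
t^{\alpha/2}G_U[(t+\rho)^{-1-\alpha}](y)\le C\rho(y)^p.
\end{equation}
If $0\in\partial\Omega$, $r>0$ and $v=\chi_rF_t(\rho)$, then
\begin{equation}\label{flat_low}
G_U[-\calL v](y)\le Ct^{\alpha/2}G_U[(t+\rho)^{-1-\alpha}](y)+C\rho(y)^p\big(\omega^\gamma+(\rho(y)/r)^\gamma\big).
\end{equation}
\end{proposition}

We prove it in Section 4.

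\begin{proof}[Proof of Theorem \ref{thm_convex}]
By Lemma \ref{exitlaw} it suffices to estimate $I_D$. For a cap $N=\{n\in S:|n-e|\le\omega/2\}$, $e\in S$, put $\Omega_N=\{\min_{n\in N}\ell_n>0\}\supset D$. In coordinates with $e=e_d$ we have $\min_{n\in N}\ell_n/n_d=y_d-\zeta(y')$, with $\zeta$ convex and $\omega$-Lipschitz. So $\Omega_N$ is $\omega$-flat, and its function $\rho_N$ satisfies $\rho_N\approx\min_{n\in N}\ell_n\ge\delta$ on $D$.

\emph{Step 1: upper bound.} Cover $S$ by a bounded number of caps $N_i$ with $\omega=\omega_0$. Then $\delta\approx\min_i\rho_{N_i}$ on $D$, so $(t+\delta)^{-1-\alpha}\le C\sum_i(t+\rho_{N_i})^{-1-\alpha}$. Apply \eqref{flat_up} with $U=D_k$ and let $k\to\infty$. Since $p<0$, we get
\begin{equation}\label{I_up}
I_D(x,t)\le Ct^{-\alpha/2}\delta(x)^p\qquad\text{for all $t>0$.}
\end{equation}

\emph{Step 2: lower bound for $t\le\delta(x)$.} Choose coordinates in which $0\in\partial D$ and $x=\delta(x)e_d$. Fix constants $\omega\le\omega_0$ and $\eps\le1/4$ such that $C(\omega^\gamma+(3\eps)^\gamma)\le1/4$, with $C$ from \eqref{flat_low}. Let $N$ be the cap centred at $e_d$, $\rho=\rho_N$ and $r=\omega^2\delta(x)/8$. For $n\notin N$,
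\[
\ell_n(0)=\ell_n(x)-\delta(x)n_d\ge\delta(x)(1-n_d)>r.
\]
Hence $\Omega_N\cap B(0,r)\subset D$, and the continuous function $v=\chi_rF_t(\rho)$ vanishes off $D$. By Lemma \ref{dynkin}, $v(y)=\lim_kG_{D_k}[-\calL v](y)$ for $y\in D$.

Put $s=\eps r$ and $B=\overline B(se_d,s/8)$. On $B$ we have $s/4\le\rho\le3s$ and $\chi_r=1$. So $v\ge\rho^p/2$ on $B$ if $t\le s/4$. Now \eqref{flat_low} and $\rho\ge c\delta$ give
\[
I_D(y,t)\ge ct^{-\alpha/2}\delta(x)^p\qquad\text{for $y\in B$, $t\le s/4$.}
\]
The $s/2$-neighbourhood of $[x,se_d]$ lies in $B(x,\delta(x))\subset D$. By Lemma \ref{hitting} and the strong Markov property, the same bound holds at $y=x$. It extends to $t\le\delta(x)$, because $t^{1+\alpha}I_D(x,t)$ is increasing in $t$.

\emph{Step 3: $t\ge\delta(x)$.} Let $U=D\cap B(x,t)$. Since $\delta\le2t$ on $U$, we have $I_D(x,t)\ge(3t)^{-1-\alpha}m_D(x,t)$. If $\sd(X_{\tau_D})>t$, then $X_{\tau_U}\notin B(x,t)$. So Lemmas \ref{exitlaw} and \ref{dynkin}(iv) give
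\begin{equation}\label{Jm}
tI_D(x,t)\le J_D(x,t)\le Ct^{-\alpha}m_D(x,t).
\end{equation}
This completes the proof of \eqref{twosided}.

Choose $n$ with $\ell_n(x)=\delta(x)$. By \eqref{Ft} and \eqref{elliptic}, $\calL(F_t\circ\ell_n)\le-ct^{-1-\alpha/2}$ on $U$. Lemma \ref{dynkin} on $D_k\cap B(x,t)$, with $k\to\infty$, yields $m_D(x,t)\le C(\delta(x)t)^{\alpha/2}$. By \eqref{Jm}, and the bound $J_D\le C$ from Lemma \ref{exitlaw},
\begin{equation}\label{J_up}
J_D(x,t)\le C(\delta(x)/t)^{\alpha/2}\qquad\text{for all $t>0$.}
\end{equation}
Since $\delta\le R$, it follows that
\begin{equation}\label{tau_up}
\Ee^x\tau_D\le(2R)^\alpha J_D(x,R)\le C(\delta(x)R)^{\alpha/2}.
\end{equation}
Thus $m_D(x,t)\le C\delta(x)^{\alpha/2}(t\wedge R)^{\alpha/2}$ for $t\ge\delta(x)$. The claims about \eqref{KR} now follow from
\begin{equation}\label{phi}
\varphi_D^x(t)\approx
\begin{cases}
\delta(x)^pt^{-\alpha/2},&t\le\delta(x),\\
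t^{-1-\alpha}\delta(x)^{\alpha/2}(t\wedge R)^{\alpha/2},&t\ge\delta(x).
\end{cases}
\end{equation}
\end{proof}

The next proposition is proved in Section 5.

\begin{proposition}\label{hopf}
Let $D$ be bounded, open and convex.
\begin{itemize}
\item[(i)] If condition (c) of Theorem \ref{thm_dini} holds, then $\Ee^x\tau_D\ge c\,\delta(x)^{\alpha/2}$ for all $X\in\calM(\lambda,\Lambda)$ and $x\in D$, with $c$ depending also on $D$.
\item[(ii)] Suppose that there is $c>0$ such that $m_D(x,t)\ge c(\delta(x)t)^{\alpha/2}$ for all $x\in D$, $\delta(x)\le t\le R$ and all solutions of \eqref{SDE} with constant $A\in SO(d)$. Then (c) holds.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_dini}]
Clearly (a) implies (b). By \eqref{twosided}, \eqref{phi} and Proposition \ref{hopf}(ii), (b) implies (c).

Assume (c). Let $\delta(x)\le t\le R$ and $U=D\cap B(x,t)$. If $X_{\tau_U}\in D$, then $|X_{\tau_U}-x|\ge t$ and $\delta(X_{\tau_U})\le2|X_{\tau_U}-x|$. By the strong Markov property, \eqref{tau_up} and Lemma \ref{dynkin}(iv),
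\[
\Ee^x\tau_D\le m_D(x,t)+CR^{\alpha/2}\,\Ee^x\delta(X_{\tau_U})^{\alpha/2}\le C(R/t)^{\alpha/2}m_D(x,t).
\]
Proposition \ref{hopf}(i) gives $m_D(x,t)\ge c(\delta(x)t)^{\alpha/2}$, with $c$ depending also on $D$. For $t\ge R$ use $m_D(x,t)\ge m_D(x,R)$. Now (a) follows from Theorem \ref{thm_convex} and \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonconvex}]
The signed distance $\sd$, positive outside $D$, is $C^2$ near $\partial D$. Since $D$ is connected and not convex, some principal curvature of $\partial D$ is negative. So we may assume that $0\in\partial D$, $\nabla\sd(0)=e_d$ and $\partial_{11}\sd(0)<0$. Choose $a>0$ such that $\pm ae_1\in D$, and such that $\sd$ is $C^2$ with $\partial_d\sd>0$ on $\overline B(0,3a)$. Choose $s_0\in(0,a)$ with $ae_1+se_d\in D$ for $0\le s\le s_0$.

For $y\in D$ near $-ae_1$, let $M(y,s)$ be the maximum of $\sd$ on the segment $[y,ae_1+se_d]$. The function $M$ is continuous. Where it is positive, the maximum is attained inside the segment, so $M$ is strictly increasing in $s$ there. Also $M(-ae_1,s)\ge\sd(se_d/2)>0$ for $s>0$. Put $t_0=M(-ae_1,s_0/2)$. On a small closed ball $B\subset D$ centred at $-ae_1$, the equation $M(y,s(y))=t_0$ defines a continuous function $s(y)$.

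Let $\theta(y)$ be the direction of the corresponding segment, and let $A(y)$ be the rotation in the plane of $e_1$ and $\theta(y)$ which takes $e_1$ to $\theta(y)$. Extend $A$ to $\Rd$ by composing with the nearest point projection onto $B$. Along the segment, $\sd$ has the interior maximum $t_0$ and a bounded second derivative. So $t_0-\eps\le\sd\le t_0$ on a subsegment of length $c\sqrt\eps$ for small $\eps$, where $c$ depends on the construction but not on $y\in B$ or $\eps$. By Lemma \ref{dynkin}(ii), the probability in the theorem is at least $c\sqrt\eps\,G_D[1_B](x)$. Finally, $G_D[1_B](x)>0$ by connectedness and Lemmas \ref{hitting} and \ref{dynkin}(i).
\end{proof}

\section{Comparison inequalities in flat domains}
Here we prove Proposition \ref{flat}. Let $\Omega=\{y_d>\zeta(y')\}$ be $\omega$-flat. Let $O(y',r)$ be the diameter of the set of all subgradients of $\zeta$ at points of the open ball $B(y',r)\subset\R^{d-1}$. For $y\in\Omega$ put
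\[
b(y)=\sup_{r\ge\rho(y)}\frac{\rho(y)}{r}\,O(y',r),\qquad V(y)=b(y)^\gamma.
\]
The function $b$ is lower semicontinuous and $b\le2\omega$. In the Appendix we show that for $y\in\Omega$ and $h\in\Rd$
\begin{equation}\label{taylor}
|\nabla^2\rho(y)|\le\frac{Cb(y)}{\rho(y)},\qquad
0\le\rho(y)+\nabla\rho(y)\cdot h-\rho(y+h)\le\frac{Cb(y)|h|^2}{\rho(y)}.
\end{equation}
Put $a(y)=\int_S|\theta\cdot\nabla\rho(y)|^\alpha\mu_y(d\theta)$. By \eqref{elliptic} and \eqref{rho}, $a\approx1$ on $\Omega$.

\begin{lemma}\label{error}
Let $(F,q)$ be one of the pairs $(F_t,p)$, $(s_+^p,p)$, $(s_+^{p+\gamma},p+\gamma)$. Then on $\Omega$
\begin{equation}\label{error1}
\big|\calL(F\circ\rho)-a\,(\Delta^{\alpha/2}F)\circ\rho\big|\le C\rho^{q-\alpha}V.
\end{equation}
Let $q=p$. Suppose that $|\chi(y)-\chi(z)|\le C|y-z|^\gamma$ on $\Rd$, and that $\chi\in C^2(\Omega)$ with $|\nabla^j\chi|\le C\rho^{\gamma-j}$ for $j=1,2$. Then on $\Omega$
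\begin{equation}\label{error2}
\big|\calL(\chi\,F\circ\rho)-\chi\,\calL(F\circ\rho)\big|\le C\rho^{p+\gamma-\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
We have $|F^{(j)}(s)|\le Cs^{q-j}$ for $s>0$ and $j=0,1,2$, uniformly in $t$. Fix $y\in\Omega$ and $\theta\in S$. By scaling we may assume $\rho(y)=1$. Let $\psi(w)=\rho(y+w\theta)$ and let $l$ be its tangent at $0$. By \eqref{taylor}, $0\le l-\psi\le Cb(y)w^2$. Since $\Delta^{\alpha/2}(F\circ l)(0)=|\theta\cdot\nabla\rho(y)|^\alpha\Delta^{\alpha/2}F(1)$, for \eqref{error1} it suffices to show
\[
\int_\R|F(\psi)-F(l)|\,|w|^{-1-\alpha}\,dw\le Cb(y)^\gamma.
\]
For $|w|\le1/4$ we have $\psi,l\ge1/2$, so $|F(\psi)-F(l)|\le Cb(y)w^2$. For general $w$, if $\psi>0$ then $|F(\psi)-F(l)|\le C\psi^q(1\wedge(l-\psi)/\psi)$. If $\psi\le0<l$, then $|F(\psi)-F(l)|\le Cl^q$ and $l-\psi\ge l$. In all cases
\[
|F(\psi)-F(l)|\le C(l-\psi)^\gamma\big(\psi_+^{q-\gamma}+l_+^{q-\gamma}\big)\le Cb(y)^\gamma|w|^{2\gamma}\big(\psi_+^{q-\gamma}+l_+^{q-\gamma}\big).
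\]
Lemma \ref{concave} now bounds the integral over $|w|>1/4$.

The difference in \eqref{error2} at $y$ is $\calL$ applied at $y$ to $(\chi-\chi(y))F\circ\rho$. This function vanishes at $y$ and has second derivatives bounded by $C$ on $B(y,1/4)$. On the line it is bounded by $C|w|^\gamma\psi_+^p$. Apply Lemma \ref{concave} again.
\end{proof}

Lemma \ref{concave} also gives the integrability needed to apply Lemma \ref{dynkin}(iii) to these functions. By \eqref{powers} and \eqref{error1}, for $\omega$ below a fixed constant,
\begin{equation}\label{strict}
|\calL\rho_+^p|\le C\omega^\gamma\rho^{p-\alpha},\qquad
\calL\rho_+^{p+\gamma}\le-c\rho^{p+\gamma-\alpha}\qquad\text{on $\Omega$.}
\end{equation}

\begin{lemma}\label{porous}
(i) For $y,z\in\Omega$ we have $b(y)\le3b(z)(\rho(z)+|y-z|)/\rho(z)$.

(ii) For every $\eps\in(0,1/4)$ there is $\eta=\eta(\eps,d)\in(0,1/4)$ such that for all $x,z\in\Omega$ there is $\bar y\in\Omega$ with
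\[
\rho(\bar y)=\eps\eta\rho(x),\quad|\bar y-x|\le3\rho(x),\quad|\bar y-z|\ge\rho(x)/2,\quad b(\bar y)\le2\eps b(x).
\]
\end{lemma}
\begin{proof}
(i) Let $r\ge\rho(y)$ and $r'=r+|y-z|+\rho(z)$. Then $O(y',r)\le O(z',r')\le b(z)r'/\rho(z)$. Moreover, $\rho(y)r'/r\le\rho(y)+|y-z|+\rho(z)\le2\rho(z)+3|y-z|$.

(ii) We claim that there is $\eta'\in(0,1)$ with the following property. If the subgradients of a convex function on the unit ball form a set of diameter at most $1$, then on some subball of radius $\eta'$ this diameter is at most $\eps$. Otherwise take counterexamples $\zeta_j$ for $\eta'=1/j$. After subtracting affine functions, a subsequence converges uniformly to a convex function. Let $\xi$ be a point where the limit is differentiable. By \cite[Theorem 24.5]{Ro1970}, the subgradients of $\zeta_j$ on $B(\xi,1/j)$ converge uniformly to its gradient at $\xi$, a contradiction.

Put $\eta=\eta'/4$ and $s=\rho(x)$. The ball $B(x',s)$ contains a ball of radius $s/4$ at distance at least $s/2$ from $z'$. By the claim, the latter contains a ball $B(\bar y',\eta s)$ with $O(\bar y',\eta s)\le\eps O(x',s)\le\eps b(x)$. Choose $\bar y_d$ so that $\rho(\bar y)=\eps\eta s$. Then $|\bar y-x|\le3s$ by \eqref{param} in the Appendix. For $\rho(\bar y)\le r\le\eta s$ we have $\rho(\bar y)O(\bar y',r)/r\le\eps b(x)$. For $r\ge\eta s$,
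\[
\frac{\rho(\bar y)}{r}O(\bar y',r)\le\frac{\eps\eta s}{r}O(x',r+s)\le\eps\eta\,b(x)\frac{r+s}{r}\le2\eps b(x).\qedhere
\]
\end{proof}

The next lemma shows that the error in \eqref{error1} is summable over scales.

\begin{lemma}\label{summable}
There are constants $\omega_0,C$ such that, if $\omega\le\omega_0$ and $U$ is bounded and open with $\overline U\subset\Omega$, then
\[
G_U[\rho^{p-\alpha}V]\le C\rho^pV\qquad\text{on $U$.}
\]
\end{lemma}
\begin{proof}
We may assume that $V\not\equiv0$. By Lemma \ref{porous}(i), $V$ is then bounded away from $0$ on $U$. Let $h=\rho_+^p$. For $z\in\Omega$ put
\[
\kappa_z(y)=(\rho(z)^2+|y-z|^2)^{\gamma/2},\qquad
\Phi_z=V(z)\rho(z)^{-\gamma}(\kappa_z+K\rho_+^\gamma).
\]
Since $\rho(y)\le\rho(z)+2|y-z|$, we can take $\chi=\kappa_z$ in \eqref{error2}. By \eqref{strict} we can therefore fix a constant $K\ge1$ such that
\begin{equation}\label{almost}
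\calL(h\Phi_z)\le C\omega^\gamma\rho^{-\alpha}h\Phi_z\qquad\text{on $\Omega$.}
\end{equation}
Let $\Phi=\inf_z\Phi_z$, an upper semicontinuous function. Lemma \ref{porous}(i) and the choice $z=y$ give $cV\le\Phi\le(1+K)V$ on $\Omega$. Put $v=G_U[\rho^{p-\alpha}V]$, which is bounded and vanishes off $U$. Then $M=\sup_Uv/(h\Phi)$ is finite, and we must show that $M\le C$.

Fix $x\in U$ and $z\in\Omega$, and write $s=\rho(x)$. Take $\bar y$ from Lemma \ref{porous}(ii), with $\eps$ to be chosen, and put $s_1=\rho(\bar y)$. Let $N$ be the open $s_1/4$-neighbourhood of $[x,\bar y]$, let $B=\overline B(\bar y,s_1/16)$, and let $T=\tau_{N\setminus B}$. By concavity $\rho\ge s_1/2$ on $N$, and $N\subset B(x,4s)$. Lemmas \ref{dynkin}(i) and \ref{hitting} give
\[
\Ee^xT\le Cs^\alpha,\qquad\Pp^x(X_T\in B)\ge c_\eps.
\]
Here only constants with the subscript $\eps$ may depend on $\eps$, and none depends on $\omega$.

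On $N$ we have $\kappa_z\le\kappa_z(x)+(4s)^\gamma$ and $\rho\le9s$. Hence $cV\le\Phi_z\le C\Phi_z(x)$ on $N$. With \eqref{almost} this gives
\begin{equation}\label{step}
\begin{split}
\Ee^x\int_0^T(\rho^{p-\alpha}V)(X_t)\,dt&\le C_\eps(h\Phi_z)(x),\\
\Ee^x(h\Phi_z)(X_T)&\le(1+C_\eps\omega^\gamma)(h\Phi_z)(x).
\end{split}
\end{equation}
For $y\in B$ we have $|y-z|\ge s/4$. So $s^\gamma+\kappa_z(x)\le C\kappa_z(y)$, and $\Phi_z(x)\le C\Phi_z(y)$. By both parts of Lemma \ref{porous},
\[
\Phi(y)\le CV(y)\le CV(\bar y)\le C\eps^\gamma V(x)\le C\eps^\gamma\Phi_z(x)\le C\eps^\gamma\Phi_z(y).
\]
Fix $\eps$ so small that $\Phi\le\Phi_z/2$ on $B$. Since $\rho\le2s_1\le s$ on $B$, we get $h(\Phi_z-\Phi)\ge c(h\Phi_z)(x)$ on $B$. Together with $\Phi\le\Phi_z$ and \eqref{step}, this gives
\[
\Ee^x(h\Phi)(X_T)\le(1+C_\eps\omega^\gamma-c\,c_\eps)(h\Phi_z)(x)\le(1-c')(h\Phi_z)(x),
\]
with a constant $c'\in(0,1)$, once $\omega_0$ is small. By the strong Markov property,
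\[
v(x)\le\Ee^x\int_0^T(\rho^{p-\alpha}V)(X_t)\,dt+\Ee^xv(X_T)\le\big(C_\eps+(1-c')M\big)(h\Phi_z)(x).
\]
Take the infimum over $z$ and then the supremum over $x$. We obtain $M\le C_\eps+(1-c')M$, so $M\le C_\eps/c'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
By \eqref{Ft} and \eqref{error1},
\[
\big|\calL(F_t\circ\rho)+\Gamma(1+\alpha)\,a\,t^{\alpha/2}(t+\rho)^{-1-\alpha}\big|\le C\rho^{p-\alpha}V.
\]
By Lemma \ref{summable}, $G_U$ of the right-hand side is at most $C\omega^\gamma\rho^p$. Since $0\le F_t\circ\rho\le\rho_+^p$, Lemma \ref{dynkin}(iii) gives \eqref{flat_up}.

If $0\in\partial\Omega$, then $\rho\le2r$ on $B(0,r)$, so \eqref{error2} applies to $\chi=r^\gamma\chi_r$. Hence
\[
-\calL v\le Ct^{\alpha/2}(t+\rho)^{-1-\alpha}+C\rho^{p-\alpha}V+Cr^{-\gamma}\rho^{p+\gamma-\alpha}.
\]
By \eqref{strict} and Lemma \ref{dynkin}(iii), $G_U[\rho^{p+\gamma-\alpha}]\le C\rho^{p+\gamma}$. This gives \eqref{flat_low}.
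\end{proof}

\section{The Dini condition}
Here we prove Proposition \ref{hopf}. By scaling we assume $\diam D=1$. In this section constants may also depend on $D$, but not on $Q$, $H$ or $x$. Given $Q$ and $H$, we use coordinates in which $Q=0$, $H=\{y_d=0\}$ and $D\subset\{y_d>0\}$. We write $\beta=\beta_{Q,H}$ and $k(r)=r\beta(r)$. By convexity $\beta$ is nondecreasing; it is also continuous and at most $1$. The function $\Psi$ is concave and nondecreasing with $\Psi(0)=0$, hence subadditive. Let $z_0$ be the centre of a ball of radius $R$ contained in $D$.

\begin{proof}[Proof of Proposition \ref{hopf}(i)]
Let $Q$ be a boundary point nearest to $x$, so that $x=\delta(x)e_d$. By (c) and monotonicity, $\beta(r)\to0$ as $r\to0$, uniformly in $Q$ and $H$.

\emph{Step 1: an inner domain.} We claim that for a small constant $r_0\in(0,1)$,
\begin{equation}\label{inner}
\{y:\ |y|<r_0,\ y_d>2k(|y|)\}\subset D.
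\end{equation}
Let $y\notin D$ with $|y|<r_0$. Choose $n\in S$ with $n\cdot(z-y)\ge0$ for $z\in D$. Then
\[
n\cdot((z',0)-y)\ge-k(|z'|)\qquad\text{for all $z'$.}
\]
Taking $z'$ of length $\sqrt{r_0}$ opposite to $n'$ gives $|n'|\le\beta(\sqrt{r_0})+\sqrt{r_0}$. Since $n\cdot(z_0-y)\ge R$, for small $r_0$ we must have $n_d>0$, and so $n_d\ge1/2$. Taking $z'=y'$ now gives $y_d\le2k(|y|)$. This proves \eqref{inner}.

Let $\pi$ be the probability measure on $(0,r_0]$ with $\pi((0,r])=\beta(r)$ for $r<r_0$. In this proof we put
\[
\rho(y)=y_d-5\int\big(\sqrt{a^2+|y|^2}-a\big)\,\pi(da),\qquad
\omega(w)=\int\Big(1\wedge\frac wa\Big)\,\pi(da).
\]
The function $\rho$ is concave, $6$-Lipschitz and smooth off $0$. Also $\rho(y)\le y_d-2|y|\,\pi((0,|y|])$. By \eqref{inner}, the convex set $D_*=\{\rho>0\}$ is contained in $D\cap B(0,r_0)$. Since $\omega(w)\le\pi((0,\sqrt w])+\sqrt w$, condition (c) gives
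\begin{equation}\label{omega}
\int_0^1\Psi(\omega(w))\,\frac{dw}w\le C.
\end{equation}
As $\omega$ is nondecreasing, there is a constant $r_1>0$ such that $\rho(se_d)\ge s(1-5\omega(s))\ge s/2$ for $s\le r_1$. Concavity of $\rho$ along rays from $r_1e_d$ then gives $\rho\approx\delta_{D_*}$ on $D_*$.

\emph{Step 2: the error of $v=\rho_+^{\alpha/2}$.} Put $\Upsilon(\xi)=\xi\wedge\xi^{\alpha/2}$ and
\[
\Theta(s)=\omega(s)+\int_0^1\Upsilon\Big(\frac{\omega(s/\sigma)}{\sigma}\Big)\sigma^{\alpha-1}\,d\sigma,
\]
a nondecreasing function. We claim that
\begin{equation}\label{Theta}
0\le-\calL v\le C\rho^{-\alpha/2}\Theta(\rho)\quad\text{on $D_*$},\qquad\int_0^1\Theta(s)\frac{ds}s\le C.
\end{equation}
Fix $y\in D_*$ and $\theta\in S$, and put $s=\rho(y)\le|y|$. Let $\psi(w)=\rho(y+w\theta)$ and let $l$ be its tangent at $0$. The function $\sqrt{a^2+|y|^2}$ is $1$-Lipschitz, and its Hessian is bounded by $1/(a\vee|y|)$. Hence $0\le l-\psi\le CE(|w|)$, where
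\[
E(w)=w^2\omega(s)/s\quad\text{for $w\le s$},\qquad E(w)=w\,\omega(w)\quad\text{for $w\ge s$.}
\]
By \eqref{powers},
\begin{equation}\label{deficit}
-\calL_\theta v(y)=\Aa\int_\R\big(l_+^{\alpha/2}-\psi_+^{\alpha/2}\big)\frac{dw}{|w|^{1+\alpha}}.
\end{equation}
The difference in the integrand is nonnegative. It vanishes where $l\le0$, and elsewhere it is at most $l^{\alpha/2}(1\wedge(l-\psi)/l)$. Where $l\ge s/2$, this is at most $Cs^{\alpha/2}\Upsilon(E(|w|)/s)$. The set $\{0<l<s/2\}$ is empty or, up to reflection, an interval $(w_0/2,w_0)$ on which $l=s(1-w/w_0)$. Since $E$ is nondecreasing, it contributes at most
\[
Cs^{\alpha/2}w_0^{-\alpha}\Big(1\wedge\frac{E(w_0)}s\Big)\le Cs^{\alpha/2}\int_{w_0}^{2w_0}\Upsilon\Big(\frac{E(w)}s\Big)\frac{dw}{w^{1+\alpha}}.
\]
Thus $-\calL v(y)\le Cs^{\alpha/2}\int_0^\infty\Upsilon(E(w)/s)w^{-1-\alpha}dw$. Substituting $w=s/\sigma$ for $w\ge s$ gives the first part of \eqref{Theta}.

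For $0\le b\le1$ we have $b\le\alpha\Psi(b)$ and $\int_0^1\Upsilon(b/\sigma)\sigma^{\alpha-1}d\sigma\le2\Psi(b)$. By Fubini's theorem and $\omega\le1$,
\[
\int_0^1\Theta(s)\frac{ds}s\le C\int_0^1\Psi(\omega(w))\frac{dw}w+\int_0^1\sigma^{\alpha/2-1}\log\frac1\sigma\,d\sigma.
\]
So \eqref{omega} gives the second part.

\emph{Step 3: iteration.} Applying \eqref{I_up} to $D_*$, we get $G_{D_*}[1_{\{\rho\le t\}}]\le Ct^{1+\alpha/2}\rho^p$. Sum over the layers $\{2^{-j-1}r<\rho\le2^{-j}r\}$, $j\ge0$, and use \eqref{Theta}. For $\rho(y)\ge r/2$ this gives
\[
G_{D_*}[1_{\{\rho\le r\}}(-\calL v)](y)\le C\Theta(r)\,r\rho(y)^p\le C_0\Theta(r)v(y).
\]
Let $T_r$ be the exit time from $\{0<\rho<r\}$. Apply Lemma \ref{dynkin}(iii) on $\{1/j<\rho<r\}$. At the exit from this set, either $v\le j^{-\alpha/2}$ or the time is $T_r$. Letting $j\to\infty$, we obtain
\begin{equation}\label{onestep}
\Ee^yv(X_{T_r})\ge(1-C_0\Theta(r))v(y)\qquad\text{if $\rho(y)\ge r/2$.}
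\end{equation}
By \eqref{Theta} there is a constant $r_2\le r_1\wedge\frac12$ with $C_0\Theta(r_2)\le1/2$. If $\delta(x)>r_2$, the assertion follows from Lemma \ref{dynkin}(i). Otherwise put $s_j=2^j\rho(x)$, let $m$ be the largest integer with $s_m\le r_2$, and let $T=T_{s_m}$. By \eqref{onestep}, the strong Markov property and \eqref{Theta},
\[
\Ee^xv(X_T)\ge v(x)\prod_{j=1}^m(1-C_0\Theta(s_j))\ge c\,\delta(x)^{\alpha/2}.
\]
Since $v\le1$, with probability at least $c\,\delta(x)^{\alpha/2}$ we have $\rho(X_T)\ge r_2/2$. On this event $T<\tau_D$ and $\delta(X_T)\ge r_2/12$. Lemma \ref{dynkin}(i) and the strong Markov property complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hopf}(ii)]
Fix $Q$ and $H$, and choose the rotation $A$ so that $\calL=\sum_{i=1}^d\calL_{e_i}$ in our coordinates. Let $x=\eps z_0$ with $0<\eps<R$. Then $\eps R\le\delta(x)\le|x|\le\eps$. For $\eps\le r\le R$ put
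\[
E_r=\{y\in D:\ |y|<2r,\ \delta(y)>\eta r\}.
\]
By the hypothesis and \eqref{J_up}, for a small constant $\eta>0$,
\begin{equation}\label{Er}
G_D[1_{E_r}](x)\ge m_D(x,r)-(2\eta r)^\alpha J_D(x,\eta r)\ge c(\eps r)^{\alpha/2}.
\end{equation}

The function $K(y')=\dist((y',0),D)$ is convex, nonnegative and $1$-Lipschitz, and its maximum over $|y'|\le r$ is $k(r)$. For $y\in D$ we have $y-\delta(y)e_d\in\overline D$, so $y_d-K(y')\ge\delta(y)$. Mollification gives smooth convex functions $K_j$ with $K-2/j\le K_j\le K-1/j$. Put $v_j(y)=(y_d-K_j(y'))_+^{\alpha/2}$, which is smooth near $\overline D$. As in \eqref{deficit}, $-\calL_{e_i}v_j\ge0$ on $D$ for every $i$. By Lemma \ref{dynkin}(iii) and Fatou's lemma,
\begin{equation}\label{budget}
G_D\big[\liminf_j(-\calL v_j)\big](x)\le\eps^{\alpha/2}.
\end{equation}

Let $y\in E_r$, $i<d$ and $j\ge1/r$. The function $\psi(w)=y_d-K_j(y'+we_i)$ is concave and at most $4r$, and $s=\psi(0)\ge\eta r$. Let $l(w)=s+aw$ be its tangent, where we may assume $a\ge0$. For $|w|\le s/(2a)$ we have $l\approx r$, so
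\[
l^{\alpha/2}-\psi_+^{\alpha/2}\ge cr^{\alpha/2}\big(1\wedge(l-\psi)/r\big).
\]
If $a>0$ and $w\ge8r/a$, then $l^{\alpha/2}-\psi_+^{\alpha/2}\ge cr^{\alpha/2}$. These $w$ contribute to \eqref{deficit} at least
\[
cr^{\alpha/2}(a/r)^\alpha\ge cr^{\alpha/2}\int_{s/(2a)}^\infty w^{-1-\alpha}\,dw.
\]
Combining the two bounds,
\begin{equation}\label{second}
-\calL_{e_i}v_j(y)\ge cr^{\alpha/2}\int_0^\infty\Big(1\wedge\frac{2\psi(0)-\psi(w)-\psi(-w)}{r}\Big)\frac{dw}{w^{1+\alpha}}.
\end{equation}
Let $w=2\sqrt d\,\xi$ with $\xi\ge8dr$. The convex hull of the points $y'\pm we_i$, $i<d$, contains the closed ball of radius $\xi$ about $0$. Hence
\[
\sum_{i<d}\big[K(y'+we_i)+K(y'-we_i)-2K(y')\big]\ge k(\xi)-2d\,k(2r)\ge k(\xi)/2,
\]
because $k(2r)\le2rk(\xi)/\xi$. Summing \eqref{second} over $i$ and letting $j\to\infty$, we get on $E_r$
\[
\liminf_j(-\calL v_j)\ge cr^{-\alpha/2}\Sigma(r),\qquad
\Sigma(r)=\int_{8dr}^\infty\Big(1\wedge\frac{k(\xi)}r\Big)\Big(\frac r\xi\Big)^\alpha\frac{d\xi}\xi.
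\]
A point $y$ can lie in $E_r$ only if $|y|/2<r<|y|/\eta$. Therefore, on $D$,
\[
\liminf_j(-\calL v_j)\ge c\int_\eps^R1_{E_r}\,r^{-\alpha/2}\Sigma(r)\,\frac{dr}r.
\]
By \eqref{Er} and \eqref{budget}, $\int_\eps^R\Sigma(r)\,dr/r\le C$. Let $\eps\to0$, use Fubini's theorem and substitute $r=\sigma\xi$. We obtain
\[
C\ge\int_0^R\int_0^{1/(8d)}(\beta(\xi)\wedge\sigma)\sigma^{\alpha-2}\,d\sigma\,\frac{d\xi}\xi
\ge(8d)^{-\alpha}\int_0^R\Psi(\beta(\xi))\frac{d\xi}\xi.
\]
The constant does not depend on $Q$ or $H$, so (c) holds.
\end{proof}

\section{Appendix}
We construct the function $\rho$ for an $\omega$-flat set $\Omega=\{y_d>\zeta(y')\}$. It is a regularized distance in the sense of Lieberman \cite{L1985}. Let $\vartheta$ be a smooth even probability density supported in the unit ball of $\R^{d-1}$. For $s\in\R$ put $\zeta_s(y')=\int\zeta(y'-s\xi)\vartheta(\xi)\,d\xi$. The function $(y',s)\mapsto\zeta_s(y')$ is convex, smooth for $s\ne0$, and $\omega$-Lipschitz in each of $y'$ and $s$. So the equation
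\begin{equation}\label{param}
s+\zeta_s(y')=y_d
\end{equation}
has a unique solution $s=\rho(y)$, and $|\rho(y)-(y_d-\zeta(y'))|\le\omega|\rho(y)|$. The hypograph of $\rho$ is the convex set $\{(y,s):s+\zeta_s(y')\le y_d\}$, so $\rho$ is concave. Where $\rho\ne0$, it is smooth and
\begin{equation}\label{grad}
\nabla\rho(y)=\frac{(-\nabla\zeta_s(y'),1)}{1+\partial_s\zeta_s(y')}\bigg|_{s=\rho(y)}.
\end{equation}
This gives \eqref{rho} and the Lipschitz bound.

To prove \eqref{taylor}, fix $y\in\Omega$ and $h\in\Rd$. Put $s=\rho(y)$ and $O=O(y',s+3|h|)$, so that $O\le b(y)(1+3|h|/s)$. Let $\xi_0$ be a subgradient of $\zeta$ at $y'$. Let $z\in[y,y+h]$ with $\sigma=\rho(z)\ne0$; by concavity this excludes at most one point. Then $B(z',|\sigma|)\subset B(y',s+3|h|)$, and $|\nabla\zeta-\xi_0|\le O$ a.e.\ on this ball. Since $\vartheta$ is even, the mollification preserves linear functions. Therefore
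\[
|\nabla\zeta_\sigma(z')-\xi_0|+|\partial_\sigma\zeta_\sigma(z')|\le2O.
\]
Differentiating the kernel shows that the second derivatives of $\zeta_\sigma(z')$ in $(z',\sigma)$ are bounded by $CO/|\sigma|$. By \eqref{grad},
\[
|\nabla\rho(z)-(-\xi_0,1)|\le CO,\qquad|\nabla^2\rho(z)|\le CO/|\sigma|.
\]
For $|h|\le s/4$ we have $\sigma\ge s/2$, and the second estimate gives \eqref{taylor}. For $|h|\ge s/4$ the first estimate bounds the Taylor remainder by $CO|h|\le Cb(y)|h|^2/s$.

\end{document}
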